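\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{A Short Proof of 4-Arc-Pancyclicity for\\ Regular Multipartite Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A digraph is $4$-arc-pancyclic if each of its arcs lies on cycles of all lengths from $4$ to the number of vertices.
Xia recently showed that regular $c$-partite tournaments with $c\ge93$ have this property.
We give a short proof of this theorem, in which the only quoted result is that every tournament has a Hamiltonian path.
The proof yields more: from any vertex to any other there are paths of all lengths from $3$ to $n-1$, where $n$ is the number of vertices.
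\end{abstract}

\section{Introduction}

A \emph{$c$-partite tournament} is obtained by giving a direction to each edge of a complete $c$-partite graph.
It is \emph{$r$-regular} if all its indegrees and outdegrees equal $r$.
In that case, if there are $n$ vertices, each partite set has size $\alpha=n-2r$, so that
\[
n=c\alpha=2r+\alpha\qquad\text{and}\qquad r=\frac{(c-1)\alpha}{2}.
\]
A digraph on $n$ vertices is \emph{$k$-arc-pancyclic} if, for each arc and each $\ell\in\{k,\ldots,n\}$, some cycle of length $\ell$ passes through that arc.

Regular tournaments are $3$-arc-pancyclic by a theorem of Alspach \cite{Alspach1967}.
When $\alpha\ge2$, an arc need not lie on a triangle \cite[Proposition~4.3]{Xia2026}, so the natural first length is $4$.
In 2002, Zhou and Zhang found cycles of lengths $4,\ldots,c$ through every arc when $c\ge6$, and they conjectured that all longer cycles exist as well (see \cite[Section~1]{Xia2026}).

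\begin{conjecture}[Zhou and Zhang]\label{conj:ZZ}
For $c\ge6$, all regular $c$-partite tournaments are $4$-arc-pancyclic.
\end{conjecture}

Xia settled Conjecture~\ref{conj:ZZ} for large $c$.

\begin{theorem}[\cite{Xia2026}]\label{thm:main}
For $c\ge93$, all regular $c$-partite tournaments are $4$-arc-pancyclic.
\end{theorem}

The proof in \cite{Xia2026} treats the lengths up to about $n-\alpha$ and the remaining lengths by separate arguments, both of which rest on Yeo's Hamiltonicity theorem for multipartite tournaments that are close to regular \cite{Yeo1999}.
It also uses Alspach's theorem for $\alpha=1$, and an earlier result that each arc lies on a cycle of length $3$ or $4$.
The proof given here needs none of these results and treats all $\alpha\ge1$ together.
It establishes the following stronger statement, in which the two vertices need not be adjacent.

\begin{theorem}\label{thm:paths}
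Let $T$ be a regular $c$-partite tournament on $n$ vertices, where $c\ge93$, and let $x$ and $y$ be distinct vertices of $T$.
Then $T$ has a path of length $\ell$ from $y$ to $x$ for every $\ell\in\{3,4,\ldots,n-1\}$.
\end{theorem}

The proof uses two lemmas.
Lemma~\ref{lem:absorb} finds, in any tournament, a path of logarithmic order into which any set of the other vertices can be inserted.
Lemma~\ref{lem:connect} joins two vertices of $T$ by a path of length exactly three that avoids a given small set.
We split $T-\{x,y\}$ into $\alpha$ tournaments, take one such insertion path in each, and join these into a single path starting at $y$.
Connecting its initial segments to $x$ gives the short lengths, and inserting vertices gives all the others.

Splitting the vertex set into $\alpha$ tournaments and linking one path from each is an idea taken from \cite[Section~4]{Xia2026}.
There the paths are Hamiltonian paths covering a set of exceptional vertices, the links have length at most six, and Yeo's theorem completes the cycle.
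The change made here is to link short absorbing paths instead, after which no Hamiltonicity theorem is required.
Absorption as a general method is due to R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS2006}.
The halving argument in Lemma~\ref{lem:absorb} is the classical greedy construction of a small dominating set in a tournament \cite{Erdos1963}.
Such sets were used to build Hamiltonian cycles by K\"uhn, Lapinskas, Osthus, and Patel \cite{KLOP2014} and linkages by Pokrovskiy \cite{Pokrovskiy2015}.
Paths in tournaments with the same insertion property also appear in the work of Benford and Montgomery \cite{BM2022}.

For paths of all lengths between prescribed vertices in nearly regular tournaments, see Thomassen \cite{Thomassen1980}.
Yeo \cite{Yeo2007} obtained such paths of all lengths from $42$ to $n-1$ in regular $c$-partite tournaments with $c\ge4$ and $n>13917$.
For recent results on balanced cycles in regular multipartite tournaments, see \cite{CWWY2026}.

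\medskip

Section~\ref{sec:proof} proves the two lemmas, then Theorem~\ref{thm:paths}, and finally Theorem~\ref{thm:main}.

\medskip
\noindent
\textbf{Notation.}
Paths and cycles are directed, and their length is their number of arcs.
We write $u\to v$ if $uv$ is an arc.
The sets of out-neighbors and in-neighbors of $v$ are $N^+(v)$ and $N^-(v)$, and their sizes are $d^+(v)$ and $d^-(v)$.
A path $Q$ in a tournament $M$ is \emph{absorbing} if, for every $X\subseteq V(M)\setminus V(Q)$, there is a path in $M$ with vertex set $V(Q)\cup X$ that has the same initial vertex and the same terminal vertex as $Q$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:paths}}\label{sec:proof}

\begin{theorem}[R\'edei \cite{Redei1934}]\label{thm:redei}
Each tournament contains a path through all of its vertices.
\end{theorem}

In both lemmas we use the following observation.
A nonempty vertex set $W$ in an oriented graph spans at most $\binom{|W|}{2}$ arcs, so some vertex of $W$ has at most $(|W|-1)/2$ out-neighbors in $W$.

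\begin{lemma}\label{lem:absorb}
Every tournament $M$ on $m\ge1$ vertices has an absorbing path with at most $2\log_2(m+1)-1$ vertices.
\end{lemma}

\begin{proof}
Take any vertex $q_0$, and let $W_0=N^+(q_0)$.
As long as $W_{i-1}\ne\varnothing$, choose $q_i\in W_{i-1}$ with at most $(|W_{i-1}|-1)/2$ out-neighbors in $W_{i-1}$, and let $W_i=W_{i-1}\cap N^+(q_i)$.
Each step at least halves $|W_i|+1$, so the process stops with $W_k=\varnothing$, where $2^k\le d^+(q_0)+1$.
Since $q_i\in W_{i-1}\subseteq N^+(q_{i-1})$, the sequence $q_0q_1\cdots q_k$ is a path.
Any vertex $w\in N^+(q_0)$ not on this path lies in $W_{i-1}\setminus W_i$ for some $i$, and then $q_{i-1}\to w\to q_i$.

The same construction with all arcs reversed gives a path $q_{-h}\cdots q_{-1}q_0$ in $N^-(q_0)\cup\{q_0\}$, where $2^h\le d^-(q_0)+1$, with the corresponding property for $N^-(q_0)$.
Let $Q=q_{-h}\cdots q_0\cdots q_k$.
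Since $d^-(q_0)+d^+(q_0)=m-1$, we have
\[
2^{h+k}\le\bigl(d^-(q_0)+1\bigr)\bigl(d^+(q_0)+1\bigr)\le\Bigl(\frac{m+1}{2}\Bigr)^2,
\]
so $Q$ has $h+k+1\le2\log_2(m+1)-1$ vertices.

Let $X\subseteq V(M)\setminus V(Q)$.
Assign each $w\in X$ to one arc $q_{i-1}q_i$ of $Q$ with $q_{i-1}\to w\to q_i$.
By Theorem~\ref{thm:redei}, the vertices assigned to a given arc can be ordered into a path, and this path can be inserted between the two ends of the arc.
Doing so for every arc that received a vertex gives a path from $q_{-h}$ to $q_k$ with vertex set $V(Q)\cup X$.
\end{proof}

\begin{lemma}\label{lem:connect}
Let $T$ be an $r$-regular multipartite tournament with partite sets of size $\alpha$, and let $S\subseteq V(T)$ satisfy $|S|\le r/3-\alpha+2$.
Then for any distinct $u,v\in S$ there is a path $uabv$ with $a,b\notin S$.
\end{lemma}

\begin{proof}
Let $s=|S|$, $A=N^+(u)\setminus S$, and $B=N^-(v)\setminus S$.
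Since $u,v\in S$, both $A$ and $B$ have at least $r-s+1$ vertices.
We need an arc from $A$ to $B$, so suppose that there is none.
Then $A\cap B$ spans no arc, and hence lies in one partite set.
Thus $A'=A\setminus B$ satisfies $|A'|\ge r-s+1-\alpha\ge 2r/3-1$.
This is positive, because $s\ge2$ forces $r\ge3$.

Choose $a\in A'$ with at most $(|A'|-1)/2$ out-neighbors in $A'$.
It has no out-neighbor in $B$ by assumption.
Moreover, $u$ is not an out-neighbor of $a$ because $u\to a$, and $v$ is not one because $a\notin B\cup S$.
The sets $A'$, $B$, and $\{u,v\}$ are pairwise disjoint, and $|V(T)|=2r+\alpha$.
Therefore,
\begin{align*}
r=d^+(a)&\le\frac{|A'|-1}{2}+\bigl(2r+\alpha-|A'|-|B|-2\bigr)\\
&\le 2r+\alpha-\frac{r-s+1-\alpha}{2}-(r-s+1)-\frac52\\
&=\frac r2+\frac{3(s+\alpha)}{2}-4\le r-1,
\end{align*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $T$ be $r$-regular with partite sets of size $\alpha$, and let $t=2\log_2(c+1)-1$.
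We have $c-12\log_2(c+1)\ge13$: this holds for $c=93$ because $94^3<2^{20}$, and the left side increases with $c$ for $c\ge93$.
Equivalently, $t+3\le(c-1)/6$, that is,
\begin{equation}\label{eq:room}
(t+2)\alpha+2\le\frac r3-\alpha+2.
\end{equation}

Partition $V(T)$ into $\alpha$ sets, each having one vertex from every partite set, and delete $x$ and $y$.
The resulting sets induce tournaments $M_1,\ldots,M_\alpha$, each with between $c-2$ and $c$ vertices.
By Lemma~\ref{lem:absorb}, each $M_i$ has an absorbing path $Q_i$ with at most $t$ vertices.

Let $Q_0$ be the path consisting of $y$ alone.
For $i=1,\ldots,\alpha$ in turn, use Lemma~\ref{lem:connect} to join the terminal vertex of $Q_{i-1}$ to the initial vertex of $Q_i$ through two new vertices.
Here $S$ consists of $x$, the vertices of $Q_0,\ldots,Q_\alpha$, and the new vertices chosen so far.
Thus $|S|\le(t+2)\alpha+2$ throughout, and the lemma applies by \eqref{eq:room}.
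We obtain a path $P=v_1v_2\cdots v_p$ in $T-x$ that starts at $v_1=y$, contains every $Q_i$ as a subpath, and satisfies $|V(P)\cup\{x\}|\le(t+2)\alpha+2$.

For each $j\in\{1,\ldots,p\}$, Lemma~\ref{lem:connect} with $S=V(P)\cup\{x\}$ gives a path
\[
P_j=v_1\cdots v_j\,a_jb_j\,x
\]
from $y$ to $x$ of length $j+2$.
This provides the lengths $3,\ldots,p+2$.

Now let $p+2<\ell\le n-1$.
There are $n-p-3$ vertices outside $P_p$, so we can choose a set $X$ of $\ell-p-2$ of them.
For each $i\in\{1,\ldots,\alpha\}$, replace the subpath $Q_i$ of $P_p$ by a path with the same ends and with vertex set $V(Q_i)\cup(X\cap V(M_i))$; this is possible because $Q_i$ is absorbing in $M_i$.
The sets $X\cap V(M_i)$ partition $X$, so the result is a path from $y$ to $x$ of length $p+2+|X|=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an arc $xy$, add it to the paths from $y$ to $x$ provided by Theorem~\ref{thm:paths}.
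This gives cycles through $xy$ of all lengths from $4$ to $n$.
\end{proof}

\noindent
\textbf{Remark.}
The same proof also covers $85\le c\le92$.
In Lemma~\ref{lem:absorb} we have $2^h+2^k\le m+1$, whereas $h+k\ge11$ would give $2^h+2^k\ge96$.
So for $c\le92$ each $Q_i$ has at most $11$ vertices, and \eqref{eq:room} holds with $t=11$ whenever $c\ge85$.

\end{document}
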